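\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2em}

\title[Eight points on the sphere for $s\ge50$]{Eight points on the sphere:\\
an elementary proof for Riesz exponents $s\ge50$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kryvonos, Liehr and Taylor proved with computer assistance that, for every
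$s>-2$, a square antiprism is the unique minimizer of the Riesz $s$-energy of
eight points on the sphere. We give a self-contained proof for all $s\ge50$ that
can be checked by hand. It combines an area count with an inequality for four
points, and it replaces their computation for $s\ge124$ as well as their
semidefinite certificates of highest degree. This is only a partial
simplification of their theorem: we obtain no new proof for $-2<s<50$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\Sph$ be the unit sphere in $\R^3$. The Riesz $s$-energy of a configuration
$Y=(y_i)$ of $N$ points of $\Sph$ is
$$
E_s(Y)=\frac1s\sum_{i<j}\norm{y_i-y_j}^{-s}\quad(s\ne0),\qquad
E_0(Y)=-\sum_{i<j}\log\norm{y_i-y_j},
$$
with the value $+\infty$ if $s\ge0$ and two points coincide. Minimizing $E_1$ is
Thomson's problem. The limit $s\to\infty$ is the Tammes problem of maximizing the
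smallest distance.

Few minimizers are known. For $N\in\{2,3,4,6,12\}$, linear programming bounds
settle all $s>-2$ at once \cite{CK}. Thomson's problem was solved with computer
assistance for $N=5$ by Schwartz \cite{Sch}, and recently for $7\le N\le11$; see
\cite{KLT,Shen,XWX} and the references in \cite{XWX}. The Tammes problem for
$N=8$, on the other hand, was solved by hand by Sch\"utte and van der Waerden
\cite{SW}. We show that classical packing arguments also reach an explicit range
of finite exponents.

\subsection{Optimality of the square antiprism}

For $0\le a<1$, let $X(a)$ consist of the points
$$
x_i=\Bigl(\sqrt{1-a}\,\cos\frac{i\pi}4,\ \sqrt{1-a}\,\sin\frac{i\pi}4,\
(-1)^i\sqrt a\Bigr),\qquad i\in\Z/8\Z.
$$
For $a>0$ this is a square antiprism. The inner products
$\tau_j=x_i\cdot x_{i+j}$ are
$$
\tau_1=\frac{1-a}{\sqrt2}-a,\qquad \tau_2=a,\qquad
\tau_3=-\frac{1-a}{\sqrt2}-a,\qquad \tau_4=2a-1,
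$$
and they occur for $8$, $8$, $8$ and $4$ pairs. Let $s>-2$ and $q=1+s/2$. The
derivative of $a\mapsto E_s(X(a))$ vanishes exactly when
\begin{equation}\label{eq:stat}
2w_2+2w_4=(2+\sqrt2)w_1+(2-\sqrt2)w_3,\qquad w_j=(1-\tau_j)^{-q}.
\end{equation}
As $a$ runs from $0$ to $1$, the left side increases from a value below $4$ to
infinity. The right side decreases, and at $a=0$ it is at least $4\cdot2^q$ by
Jensen's inequality. So there is exactly one solution, as was observed in
\cite{KLT}.

\begin{definition}
We write $a_s\in(0,1)$ for the solution of \eqref{eq:stat}.
\end{definition}

Two configurations are \emph{congruent} if they differ by an orthogonal map and a
relabeling.

\begin{theorem}\label{thm:main}
Let $s\ge50$. Then $X(a_s)$ minimizes $E_s$ on $(\Sph)^8$, and every minimizer is
congruent to it.
\end{theorem}

\subsection{Comparison with the computer-assisted proof}

The statement of Theorem~\ref{thm:main} is due to Kryvonos, Liehr and Taylor
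\cite[Theorem~1.2]{KLT}, who prove it for all $s>-2$. For $s\le124$ they use the
three-point bounds of Cohn and Woo \cite{CW}, with certificates of degrees $12$
to $20$ on $116$ intervals. For $s\ge124$ they use the solution of the Tammes
problem, an enumeration of locally optimal packings, a sum-of-squares identity and
further machine-checked estimates. We know of no other proof of their theorem.

Our argument uses none of these ingredients. It replaces all of
\cite[Section~6.3]{KLT}, and also all certificates of degrees $16$, $18$ and $20$
in \cite[Section~6.1]{KLT}, since these concern exponents above $50$.
\emph{It does not give the theorem of \cite{KLT} at full strength.} For
$-2<s<50$, which includes the logarithmic and Coulomb energies, we have no
substitute for their certificates of degrees $12$ and $14$.

\subsection{Origin of the ideas}

The plan of localizing a minimizer and then using convexity is that of \cite{Sch}
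and \cite[Section~6.3]{KLT}. Counting areas and angles in a graph of nearby points
is the method of Fejes T\'oth \cite{FT}, Sch\"utte and van der Waerden \cite{SW},
Leech \cite{Leech} and Robinson \cite{Rob}. The splitting of an energy into a
stress term and a stiffness term comes from rigidity theory \cite{ConW}. Shen's
computer-assisted proof for seven points \cite{Shen} likewise uses a graph defined
by a distance threshold, followed by an energy inequality on a whole domain. What
we add is a form of the area count that can be combined linearly with the energy,
and the four-point inequality of Section~\ref{sec:four}.

This note was written by a language model. Its arithmetic was done without
software, and the proof has not been formally verified.

\section{Notation and proof strategy}

\subsection{Notation}

From now on $s\ge50$, $p=s/2\ge25$ and $q=p+1$. We fix a minimizer
$Y=(y_0,\dots,y_7)$ of $E_s$. It exists by compactness and lower semicontinuity,
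and its points are distinct. For a pair $e=\{i,j\}$ put
$t_e=t_{ij}=y_i\cdot y_j$. Then
$$
2^qE_s(Y)=\sum_e\phi(t_e),\qquad \phi(t)=\frac{(1-t)^{-p}}p .
$$
The antiprism with $\tau_1=\tau_2$ has the parameter
$$
c=\frac{2\sqrt2-1}7=0.261203\ldots
$$
We write $x^\pm=\max\{\pm x,0\}$ and measure deviations from $c$ by
$$
\delta(t)=(c-t)^+,\qquad \eps(t)=(t-c)^+,\qquad
\delta_e=\delta(t_e),\qquad \eps_e=\eps(t_e).
$$
Let $G$ be the graph of the pairs $e$ with $t_e>-1/4$, and let $n$ be its number
of edges. Let $H$ be the graph of the antiprism, whose edges are $\{i,i+1\}$ and
$\{i,i+2\}$ for $i\in\Z/8\Z$.

\subsection{Proof strategy}

In Section~\ref{sec:first}, comparison with one antiprism shows that pairs with
$t_e>c$ are expensive. In Sections~\ref{sec:trig} and~\ref{sec:graph} we deduce
that $G$ is isomorphic to $H$. The reason is that missing edges and long edges both
use up area, while a vertex of degree five forces long edges.

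In Section~\ref{sec:four} we use the recurrence
$x_i+x_{i+3}=(\sqrt2-1)(x_{i+1}+x_{i+2})$, which holds in every $X(a)$. We expand
the energy about the inner products of $X(a_s)$. The linear term is bounded below
in terms of the failure of this recurrence for $Y$. That failure involves only two
adjacent triangles at a time, and it is outweighed by the convexity of $\phi$ on
the sixteen edges.

\section{The parameter \texorpdfstring{$a_s$}{a\_s} and first bounds for a minimizer}
\label{sec:first}

\begin{lemma}\label{lem:param}
At $a=a_s$ we have $0.24<\tau_1<c<\tau_2<c+0.01$ and $w_2\ge1.7\,w_1$.
\end{lemma}

\begin{proof}
For every $a$ we have $w_4=2^{-q}w_2$, $w_3<w_1$ and
$\tau_1=c-(1+1/\sqrt2)(a-c)$. At $a=c$ we have $w_1=w_2$, so the left side of
\eqref{eq:stat} is the smaller one. Hence $a_s>c$. At $a=a_s$, equation
\eqref{eq:stat} gives $1.7\,w_1\le w_2\le2w_1$. The upper bound yields
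$$
(2+1/\sqrt2)(a_s-c)=\tau_2-\tau_1\le(2^{1/26}-1)(1-\tau_2)<0.021,
$$
and the remaining claims follow.
\end{proof}

We normalize the energy of a pair as $\omega_e=\bigl((1-c)/(1-t_e)\bigr)^p$.

\begin{lemma}\label{lem:sep}
We have $\sum_e\omega_e\le15.5$, and $t_e\le0.31$ for every pair $e$.
\end{lemma}

\begin{proof}
Compare $Y$ with $X(a)$, where $1-a=(1-c)(1-0.2/p)$. Here
$1-\tau_1\ge(1-c)(1+0.341/p)$ and $1-\tau_3\ge1-\tau_4=2(1-a)$, so
$$
\sum_e\omega_e\le(8+12\cdot2^{-p})(1-0.2/p)^{-p}+8(1+0.341/p)^{-p}.
$$
The right side decreases in $p$. At $p=25$ it is less than
$8.001\cdot1.223+8\cdot0.713<15.5$.

Suppose that $t_{01}$ is the largest inner product. Since $Y$ is a critical point,
$\sum_{j\ne0}\phi'(t_{0j})(y_j-t_{0j}y_0)=0$. Up to a common factor, the $j$th
term has length $\omega_{0j}\sqrt{(1+t_{0j})/(1-t_{0j})}$. The triangle inequality
therefore gives $\omega_{01}\le\sum_{j\ge2}\omega_{0j}$, and likewise
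$\omega_{01}\le\sum_{j\ge2}\omega_{1j}$. Thus $3\omega_{01}\le15.5$, whereas
$t_{01}>0.31$ would imply $\omega_{01}>1.07^{25}>5.4$.
\end{proof}

We shall use the energy bound in a linear form. For $\mu>0$, define the concave
function $h_\mu(k)=k(1+\log(\mu/k))$ on $[0,\infty)$, with $h_\mu(0)=0$.

\begin{lemma}\label{lem:budget}
Let $\mu>0$, and let $k_e,K_e\ge0$ for $e\in G$. Then
$$
\sum_{e\in G}(K_e\eps_e-k_e\delta_e)\le
\frac1{33.8}\Bigl(15.5\,\mu-\sum_{e\in G}\min\{h_\mu(k_e),h_\mu(K_e)\}\Bigr)^+ .
$$
\end{lemma}

\begin{proof}
Put $P=p/(1-c)>33.8$. From $1-x\le\exp(-x)$ we get $\omega_e\ge\exp(P(t_e-c))$.
The minimum, or infimum, of $\mu\exp(x)-kx$ over $x\in\R$ is $h_\mu(k)$. Hence
$Pk(t_e-c)\le\mu\omega_e-h_\mu(k)$ for all $k\ge0$. Take $k=K_e$ if $t_e\ge c$ and
$k=k_e$ otherwise, and sum over $e$.
\end{proof}

\section{Estimates for spherical triangles and lenses}\label{sec:trig}

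By Lemma~\ref{lem:sep}, the edges of $G$ have inner products in $I=[-1/4,\,0.31]$.
Three unit vectors with inner products $u,v,t$ have the Gram determinant
$$
\Delta(u,v,t)=1+2uvt-u^2-v^2-t^2\le1 .
$$
It is concave in each variable, so its minimum on $I^3$ is attained at a corner.
The smallest corner value is $\Delta(0.31,0.31,-1/4)=0.69725$, and therefore
\begin{equation}\label{eq:Delta}
1\le\Delta^{-1/2}\le1.2\quad\text{on }I^3 .
\end{equation}
In the corresponding spherical triangle, the angle between the sides with inner
products $u$ and $v$ is
$$
\gamma(u,v;t)=\arccos\frac{t-uv}{\sqrt{(1-u^2)(1-v^2)}} .
$$
The area $A(u,v,t)$ is the sum of the three angles minus $\pi$. Differentiation
gives
\begin{equation}\label{eq:deriv}
\frac{\partial\gamma}{\partial t}=-\frac1{\sqrt\Delta},\qquad
\frac{\partial\gamma}{\partial u}=\frac{v-ut}{(1-u^2)\sqrt\Delta},\qquad
\frac{\partial A}{\partial t}=-\frac{1+t-u-v}{(1+t)\sqrt\Delta}.
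\end{equation}
We need three values, each with an error below $10^{-5}$:
\begin{equation}\label{eq:values}
\begin{gathered}
\alpha:=\gamma(c,c;c)\approx1.36218,\\
\gamma(-\tfrac14,c;c)\approx1.21393,\qquad
\gamma(c,c;-\tfrac14)\approx1.91934.
\end{gathered}
\end{equation}
Put $A_0=A(c,c,c)=3\alpha-\pi\approx0.94495$ and
$\ell(t)=\frac12\delta(t)-1.2\,\eps(t)$.

\begin{lemma}\label{lem:triangle}
For $u,v,t\in I$ we have $A(u,v,t)\ge A_0+\ell(u)+\ell(v)+\ell(t)$.
\end{lemma}

\begin{proof}
By symmetry, let $u\le v\le t$. Starting at $(c,c,c)$, move the first coordinate
to $u$, then the third to $t$, and then the second to $v$.

Whenever a coordinate increases, the other two have sum at least $c-1/4>0$. By
\eqref{eq:Delta} and \eqref{eq:deriv}, the area then falls at a rate of at most
$1.2$. If the second or third coordinate decreases, its current value $x$ lies in
$[u,c]$. The area then grows at a rate of at least
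$$
\frac{1+x-u-0.31}{1+x}\ge\frac{0.69}{1+c}>\frac12 .
$$

It remains to prove $A(u,c,c)\ge A_0+(c-u)/2$ for $-1/4\le u\le c$. The function
$-\partial_uA(u,c,c)$ is positive, and its logarithmic derivative is
$$
\frac{2c}{(1+u)(1+u-2c)}+\frac{u-c^2}\Delta
\ge\frac{2c}{1-c^2}-1.44\Bigl(\frac14+c^2\Bigr)>0 .
$$
So $A(u,c,c)$ is concave, and it suffices to check $u=-1/4$. There
\eqref{eq:values} gives $A-A_0>0.26>(c+1/4)/2$.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $u,v\in I$ and $t\le0.31$ be the inner products of three unit vectors. Then
$$
\gamma(u,v;t)\ge\alpha-\tfrac7{24}\bigl(\delta(u)+\delta(v)\bigr)
-0.44\bigl(\eps(u)+\eps(v)\bigr)+\delta(t)-1.2\,\eps(t).
$$
\end{lemma}

\begin{proof}
Let $u\le v$. Starting at $(c,c;c)$, move the coordinates to $u$, $v$ and $t$ in
this order. If one of the first two increases, then $\gamma$ falls at a rate of at
most $1.2\,(1/4+0.31c)/(1-0.31^2)<0.44$. If the second decreases, its current
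value $x$ lies in $[u,c]$, and $\gamma$ falls at the rate
$$
\frac{u-cx}{(1-x^2)\sqrt\Delta}\le\frac{(1-c)x}{(1-x^2)\sqrt\Delta}
\le\frac{1.2\,c}{1+c}<\frac7{24}.
$$

For a decrease of the first coordinate, note that
$\partial_u\gamma(u,c;c)=c/((1+u)\sqrt\Delta)$ has the logarithmic derivative
$-1/(1+u)+(u-c^2)/\Delta<0$ on $[-1/4,c]$. So $\gamma(u,c;c)$ is concave, and again
it suffices to check $u=-1/4$. There $\alpha-\gamma<0.149<\frac7{24}(c+1/4)$.

The last move is covered by the first formula in \eqref{eq:deriv} and by
\eqref{eq:Delta}. If $t<-1/4$, we use that $0<\Delta\le1$ in the interior of the
path, by the concavity of $\Delta$ in $t$.
\end{proof}

Let $\beta=\sqrt{3/8}$, and consider the open caps
$C_i=\{z\in\Sph:z\cdot y_i>\beta\}$. Since $2\beta^2-1=-1/4$, two caps $C_i,C_j$
meet exactly when $\{i,j\}\in G$. In that case put $t=t_{ij}$. The points $y_i$,
$y_j$ and a corner of the lens $C_i\cap C_j$ form an isosceles triangle. Its apex
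angle $\vartheta$ and base angle $\vartheta'$ satisfy $\cos\vartheta=(8t-3)/5$ and
$\cos2\vartheta'=(1-11t)/(5+5t)$. The area of half the lens is that of two sectors
minus that of the triangle, namely
$2\vartheta'(1-\beta)-(\vartheta+2\vartheta'-\pi)=\beta\Lambda(t)$, where
$$
\Lambda(t)=\frac1\beta\arccos\frac{3-8t}5-\arccos\frac{1-11t}{5+5t}.
$$
In particular, $\Lambda(c)\approx0.39370$, with an error below $10^{-5}$.

\begin{lemma}\label{lem:lens}
For $t\in I$ we have $\Lambda(t)\le\Lambda(c)-\ell(t)$.
\end{lemma}

\begin{proof}
The derivative
$$
\Lambda'(t)=\sqrt{\frac23}\;\frac{\sqrt{1+4t}}{1+t}\cdot\frac1{\sqrt{1-t}}
$$
is a product of nonnegative increasing functions on $I$, and $\Lambda'(0.31)<1.2$.
This settles $t\ge c$. For $t\le c$, use convexity and
$\Lambda(-1/4)=0<\Lambda(c)-(c+1/4)/2$.
\end{proof}

\section{The graph of a minimizer}\label{sec:graph}

This section proves the following statement.

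\begin{proposition}\label{prop:graph}
The graph $G$ is isomorphic to $H$, and
$\sum_{e\in G}(\delta_e-0.045)^+\le0.251$.
\end{proposition}

\subsection{Counting areas and angles}

We draw each edge of $G$ as a shortest arc on $\Sph$.

\begin{lemma}\label{lem:plane}
The following hold.
\begin{enumerate}
\item The edge $\{i,j\}$ meets no cap other than $C_i$ and $C_j$, and the drawing
has no crossings. In particular, $n\le18$.
\item The convex spherical triangle spanned by any $3$-cycle of $G$ is a face.
\item The graph $G$ contains no $K_4$, and its degrees are at most $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point of the edge has the form $z=b_1y_i+b_2y_j$ with $b_1,b_2\ge0$, and
$1=\norm z^2\ge\beta^2(b_1+b_2)^2$. For $l\ne i,j$ we get
$z\cdot y_l\le0.31/\beta<\beta$. As the edge lies in $C_i\cup C_j$, it cannot meet
an edge with two other endpoints. Nor does it contain a third vertex.

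(ii) By (i), it suffices to show that the triangle contains no further vertex $y$.
Such a vertex would be a nonnegative combination of the three corners. If $b$ is
the sum of the coefficients, then $1=\norm y^2\ge b^2/6$, and hence
$1=y\cdot y\le0.31\,b\le0.31\sqrt6<1$.

(iii) The Gram matrix of a $K_4$ would be strictly diagonally dominant, and so of
rank four. The angle between two edges at a vertex exceeds $\pi/3$, since its
cosine is at most $(0.31+0.31/4)/(1-0.31^2)<1/2$.
\end{proof}

\begin{lemma}\label{lem:area}
We have
\begin{equation}\label{eq:area}
\sum_{e\in G}(2.4\,\eps_e-\delta_e)\ge0.512\,(18-n)-1.228 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the number of triangles in Lemma~\ref{lem:plane}(ii), let $S$ be their
total area, and let $U$ be the rest of the sphere. We first note that
$f\ge2n-24$. This is trivial for $n\le12$. Otherwise, all other faces have at least
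four sides, and there are at least $n-6$ faces by Euler's formula, so
$2n\ge4(n-6)-f$.

The angles of the triangles sum to $S+f\pi$. By Lemma~\ref{lem:plane}(i), the sets
$C_i\cap U$ are unions of sectors, of total angle $16\pi-S-f\pi$. For the same
reason, each half of a lens lies in the face on its side of the edge. Thus $2n-3f$
half-lenses lie in $U$. Writing $\sum'$ for the sum over these, we obtain from the
first two terms of inclusion--exclusion that
$$
4\pi-S\ge(1-\beta)(16\pi-S-f\pi)-\beta\sum\nolimits'\Lambda(t_e).
$$
With $M=(1/\beta-1)\pi\approx1.98861$, this reads
$S\le4\pi-(12-f)M+\sum'\Lambda(t_e)$. Apply Lemma~\ref{lem:triangle} to the
triangles and Lemma~\ref{lem:lens} to the half-lenses. Every edge occurs twice, so
$$
2\sum_{e\in G}\ell(t_e)\le4\pi-(12-f)M-fA_0+(2n-3f)\Lambda(c).
$$
The coefficient $M-A_0-3\Lambda(c)$ of $f$ is negative. Replacing $f$ by $2n-24$,
we bound the right side by
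$$
4\pi-12A_0-2\bigl(M-A_0-2\Lambda(c)\bigr)(18-n)\le1.228-0.512\,(18-n).\qedhere
$$
\end{proof}

At a vertex of degree five, we call the five edges its \emph{spokes}. The five
pairs of cyclically consecutive neighbors form its \emph{rim}.

\begin{lemma}\label{lem:wheel}
At every vertex of degree five,
\begin{equation}\label{eq:wheel}
\sum_{\text{spokes}}(\delta_e+1.51\,\eps_e)
+\sum_{\text{rim}}(2.06\,\eps_e-1.71\,\delta_e)\ge0.904 .
\end{equation}
\end{lemma}

\begin{proof}
The five angles between consecutive spokes sum to at most $2\pi$. Apply
Lemma~\ref{lem:angle} to each, add, and multiply by $12/7$. The constant term is
$\frac{12}7(5\alpha-2\pi)>0.904$.
\end{proof}

\subsection{Identification of the graph}

Let $H^+$ be the triangulation obtained from $H$ by adding the diagonals $\{0,4\}$
and $\{1,5\}$ of the two squares. The next lemma is a standard fact, and we include
its proof.

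\begin{lemma}\label{lem:planar}
A planar graph on eight vertices with all degrees in $\{4,5\}$ is isomorphic to $H$
with none, one or both of these diagonals added.
\end{lemma}

\begin{proof}
Add edges to obtain a triangulation $T$. It has no separating triangle. Indeed, one
side would contain a single vertex, of degree at most three, or two vertices, which
would form a $K_5$ with the triangle. So the neighbors of each vertex form an
induced cycle.

Let $v$ have the largest degree $d$. As $T$ has $18$ edges, $d\ge5$. Each neighbor
of $v$ is adjacent to one of the $7-d$ remaining vertices, so $d\le6$. If $d=6$,
then $T$ is the hexagonal bipyramid. Each of its edges has an endpoint of degree
four, so no edge was added, contrary to the hypothesis on the degrees.

Thus $d=5$, and eight edges meet the two remaining vertices $w,w'$. These are
adjacent, since otherwise $v,w,w'$ would have three common neighbors. So we may
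assume that $w$ has degree four and $w'$ has degree five. The neighbors of $w$ are
$w'$ and three consecutive neighbors of $v$, and $w'$ is adjacent to all neighbors
of $v$ except the middle one of these three. This determines $T$, so $T\cong H^+$.

The added edges are disjoint and join vertices of degree five. In $H^+$ these
vertices induce the cycle $0,1,5,4$, which is rotated by the automorphism
$(0\,1\,5\,4)(2\,7\,3\,6)$. We may therefore take the added edges among $\{0,4\}$
and $\{1,5\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
\textbf{Step 1.} We show that $n\ge16$. For $\mu=1.65$, both $h_\mu(1)$ and
$h_\mu(2.4)$ exceed $1.5$. So \eqref{eq:area} and Lemma~\ref{lem:budget} give
$$
0.512\,(18-n)-1.228\le(25.575-1.5\,n)/33.8,
$$
which is false for $n\le15$.

\smallskip
\textbf{Step 2.} We show that every pair in a rim is an edge. If some pair $e'$ in
a rim is not an edge, then $\delta_{e'}>0.511$. Moreover $n\le17$, since $G$ is not
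a triangulation. Adding \eqref{eq:area} and \eqref{eq:wheel}, we find
$$
4.46\sum_{e\in G}\eps_e\ge0.904+0.512-1.228+1.71\cdot0.511>1 .
$$
But Lemma~\ref{lem:budget} with $k_e=0$, $K_e=1$ and $\mu=0.37$ gives
$\sum_{e\in G}\eps_e<0.17$.

\smallskip
\textbf{Step 3.} We exclude vertices of degree five. Let $V$ be a set of such
vertices, and let $\theta>0$. For an edge $e$, let $\sigma_e$ and $\rho_e$ count the
vertices of $V$ for which $e$ is a spoke and a rim edge, respectively. Adding
$\theta$ times \eqref{eq:wheel} for each vertex of $V$ to \eqref{eq:area} gives
\begin{equation}\label{eq:combined}
L:=\sum_{e\in G}(K_e\eps_e-k_e\delta_e)\ge0.904\,\theta|V|+0.512\,(18-n)-1.228,
\end{equation}
where
$$
k_e=1-\theta\sigma_e+1.71\,\theta\rho_e,\qquad
K_e=2.4+1.51\,\theta\sigma_e+2.06\,\theta\rho_e .
$$
We bound $L$ from above by Lemma~\ref{lem:budget} with $\mu=3.4$, so that
$15.5\,\mu=52.7$. Table~\ref{tab:h} lists the values needed for $\theta=1$.

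\begin{table}[htbp]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
$(\sigma_e,\rho_e)$ & $k_e$ & $K_e$ & Lower bound for $h_\mu(k_e)$, $h_\mu(K_e)$\\
\midrule
$(0,0)$ & $1$ & $2.4$ & $2.22$\\
$(1,0)$ & $0$ & $3.91$ & $0$\\
$(0,1)$ & $2.71$ & $4.46$ & $3.24$\\
$(1,1)$ & $1.71$ & $5.97$ & $2.6$\\
\bottomrule
\end{tabular}
\vspace{0.3cm}
\caption{The coefficients for $\theta=1$ and $\mu=3.4$.}
\label{tab:h}
\end{table}

Suppose that $n=16$ and that some vertex has degree five. Let $V$ consist of this
vertex, and let $\theta=1$. There are five spokes, five rim edges and six other
edges. We obtain the contradiction
$$
0.7\le L\le(52.7-5\cdot3.24-6\cdot2.22)/33.8<0.69 .
$$

Suppose that $n=17$. We claim that two vertices of degree five are adjacent. There
are at least two such vertices. If there are exactly two, all others have degree
four, and Lemma~\ref{lem:planar} proves the claim. If there are three, they cannot
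be pairwise nonadjacent, since $K_{3,5}$ is not planar. Let $V$ be an adjacent pair
of them, and let $\theta=1$.

The edge joining the pair has $k_e=-1$ and $K_e=5.42$. Since $\delta_e<0.512$,
replacing this $k_e$ by $0$ lowers $L$ by less than $0.512$, and
$h_\mu(5.42)>0$. Of the other eight spokes, four have type $(1,1)$ and four have
type $(1,0)$. Each of the two rims has three edges disjoint from $V$. These six
edges are distinct, because $G$ contains no $K_4$. The last two edges have type
$(0,0)$. We obtain the contradiction
$$
0.58\le L-0.512\le(52.7-4\cdot2.6-6\cdot3.24-2\cdot2.22)/33.8<0.55 .
$$

Suppose that $n=18$. A triangulation without $K_4$ has no vertex of degree three,
so $G=H^+$ after relabeling, by Lemma~\ref{lem:planar}. Take $V=\{0,1,4,5\}$ and
$\theta=1/2$. The four rims are the cycles
$$
(1,2,4,6,7),\qquad(0,2,3,5,7),\qquad(0,2,3,5,6),\qquad(1,3,4,6,7).
$$
The four edges within $V$ lie in no rim, so they have $k_e=0$ and $K_e=3.91$. The
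other fourteen have $\sigma_e\le1$ and $\rho_e\in\{1,2\}$. For these, $k_e$ and
$K_e$ lie in $[1.355,\,5.215]$, where $h_\mu\ge2.6$ by concavity. We obtain the
contradiction
$$
0.58\le L\le(52.7-14\cdot2.6)/33.8<0.49 .
$$

\smallskip
\textbf{Step 4.} We now know that $n=16$ and that no degree exceeds four. So all
degrees equal four, and $G\cong H$ by Lemma~\ref{lem:planar}. Let $J$ be the set of
edges with $\delta_e>0.045$. Use \eqref{eq:area}, and then Lemma~\ref{lem:budget}
with $\mu=1.65$:
\begin{align*}
\sum_{e\in J}\delta_e
&\le0.204+2.4\sum_{e\in G}\eps_e-\sum_{e\in G\setminus J}\delta_e\\
&\le0.204+\frac{25.575-1.5\,(16-|J|)}{33.8}\le0.251+0.045\,|J|.\qedhere
\end{align*}
\end{proof}

\section{A four-point inequality and proof of Theorem~\ref{thm:main}}\label{sec:four}

Label $Y$ by $\Z/8\Z$ so that $G=H$, and evaluate $\tau_j$ and
$w_j=\phi'(\tau_j)$ at $a=a_s$. With $\kappa=\sqrt2-1$, put
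$$
u_i=t_{i,i+1}-\tau_1,\qquad v_i=t_{i,i+2}-\tau_2,\qquad
r_i=y_i+y_{i+3}-\kappa(y_{i+1}+y_{i+2}).
$$
We measure the deviation of the sixteen edges from those of $X(a_s)$ by
$$
B=\sum_i\bigl(\psi(u_i)+1.7\,\psi(v_i)\bigr),\qquad \psi(x)=\frac{x^2}{x^-+0.06}.
$$

\subsection{Expansion of the energy}

\begin{lemma}\label{lem:expand}
We have
$$
2^q\bigl(E_s(Y)-E_s(X(a_s))\bigr)\ge
w_1\Bigl(B-\frac{1+\sqrt2}4\sum_i\norm{r_i}^2\Bigr).
$$
\end{lemma}

\begin{proof}
For a pair $e=\{i,i+j\}$ with $1\le j\le4$, put $\tau_e=\tau_j$ and $w_e=w_j$, and
write
$$
\phi(t_e)-\phi(\tau_e)=w_e(t_e-\tau_e)+R_e .
$$
All remainders $R_e$ are nonnegative by convexity. For $j\in\{1,2\}$,
Lemma~\ref{lem:param} gives $\eta:=2(1-\tau_j)/q<0.06$. By Bernoulli's inequality,
$$
\phi'(\tau_j+x)\ge w_j(1+2x/\eta),\qquad
\phi'(\tau_j-x)\le w_j(1+x/\eta)^{-2}
$$
for $x\ge0$, as long as the argument of $\phi'$ is below $1$. Integration bounds
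the remainder below by $w_jx^2/\eta$ and $w_jx^2/(x+\eta)$, respectively. Hence
$R_e\ge w_e\psi(t_e-\tau_e)$ on the edges of $H$, and $\sum_eR_e\ge w_1B$.

For the linear term, let $\zeta$ be the eighth root of unity with argument $\pi/4$,
and put $\widehat y_k=8^{-1/2}\sum_j\zeta^{-jk}y_j$. Then
$\sum_k\norm{\widehat y_k}^2=8$, and diagonalizing the circulant matrix of the
weights gives $\sum_ew_et_e=\frac12\sum_k\lambda_k\norm{\widehat y_k}^2$, where
$$
\lambda_k=2w_1\cos\frac{k\pi}4+2w_2\cos\frac{k\pi}2+2w_3\cos\frac{3k\pi}4+(-1)^kw_4 .
$$
Equation \eqref{eq:stat} says that $\lambda_4=\lambda_1$. Since $X(a_s)$ has only
the frequencies $\pm1$ and $4$, we get
$$
\sum_ew_e(t_e-\tau_e)=\frac12\sum_k(\lambda_k-\lambda_1)\norm{\widehat y_k}^2 .
$$
Clearly $\lambda_0\ge\lambda_1$. Using \eqref{eq:stat} once more, we find
$$
\lambda_1-\lambda_2=(2+2\sqrt2)w_1-(2\sqrt2-2)w_3-4w_4,\qquad
\lambda_1-\lambda_3=2\sqrt2\,(w_1-w_3).
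$$
So the linear term is at least
$-(1+\sqrt2)w_1\sum_{k=\pm2,\pm3}\norm{\widehat y_k}^2$.

Finally, $\widehat r_k=(1+\zeta^k)(1-\sqrt2\,\zeta^k+\zeta^{2k})\,\widehat y_k$. The
multiplier vanishes for $k=\pm1$ and $k=4$. Its squared modulus is $4$ for
$k=\pm2$ and $16-8\sqrt2>4$ for $k=\pm3$. Thus
$\sum_i\norm{r_i}^2\ge4\sum_{k=\pm2,\pm3}\norm{\widehat y_k}^2$, which completes the
proof.
\end{proof}

\subsection{Two adjacent triangles}

\begin{lemma}\label{lem:four}
We have $\sum_i\norm{r_i}^2\le1.64\,B$.
\end{lemma}

\begin{proof}
Put
$$
g=0.4\,\psi(u_0)+0.85\,\psi(v_1)+0.1\,\psi(u_1),\qquad
g'=0.4\,\psi(u_2)+0.85\,\psi(v_0)+0.1\,\psi(u_1).
$$
The eight cyclic shifts of $g+g'$ sum to $B$, so it suffices to prove
$\norm{r_0}^2\le1.64\,(g+g')$.

By Proposition~\ref{prop:graph}, the numbers $z_e=(\delta_e-0.045)^+$, $e\in H$,
have sum at most $0.251$. In particular, $\delta_e\le0.296$ and
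$-0.035\le t_e\le0.31$ on $H$. By Lemma~\ref{lem:param},
\begin{equation}\label{eq:denominators}
u_i^-+0.06\le0.105+z_{i,i+1},\qquad v_i^-+0.06\le0.115+z_{i,i+2}.
\end{equation}
We use these bounds in the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\Bigl(\sum_jb_j|d_j|\Bigr)^2\le
\Bigl(\sum_j\frac{b_j^2\,(d_j^-+0.06)}{m_j}\Bigr)\sum_jm_j\psi(d_j),\qquad m_j>0 .
\end{equation}
Let $t=t_{12}$, and let $\Pi$ be the plane spanned by $y_1$ and $y_2$.

\smallskip
\textbf{Step 1.} We estimate the component of $r_0$ in $\Pi$. Since
$\tau_1+\tau_2=\kappa(1+\tau_1)$,
$$
\xi:=r_0\cdot y_1=u_0+v_1-\kappa u_1,\qquad
\xi':=r_0\cdot y_2=u_2+v_0-\kappa u_1 .
$$
The squared length of the component is $Q/(1-t^2)$, where
$Q=\xi^2+\xi'^2-2t\xi\xi'$.

If $\xi\le0$, then $|\xi|\le u_0^-+v_1^-+\kappa u_1^+$, and
\eqref{eq:denominators} and \eqref{eq:CS} give
$$
\xi^2\le\Bigl(\frac{0.105+0.251}{0.4}+\frac{0.115}{0.85}
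+\frac{0.06\,\kappa^2}{0.1}\Bigr)g\le Dg,\qquad D:=1.13 .
$$
If $\xi\ge0$, then $\xi\le u_0^++v_1^++\kappa u_1^-$. As $u_1^-\le\delta(t)$, we get
$$
\xi^2\le\Bigl(\frac{0.06}{0.4}+\frac{0.06}{0.85}
+\frac{(\delta(t)+0.06)\kappa^2}{0.1}\Bigr)g\le D'g,\qquad
D':=0.324+1.72\,\delta(t)<D .
$$
The same bounds hold for $\xi'$ with $g'$ in place of $g$.

If $t<0$ or $\xi\xi'\ge0$, it follows that $Q\le1.035\,D(g+g')$. Otherwise $t\ge0$
and, by symmetry, $\xi<0<\xi'$. Then $2|\xi\xi'|\le D'g+Dg'$, so
$$
Q\le(D+tD')g+(D'+tD)g'\le(D+tD')(g+g'),
$$
and $tD'\le0.31\cdot0.324+1.72\,c^2/4<0.13$. In all cases,
$$
\frac Q{1-t^2}\le\frac{1.26}{1-0.31^2}\,(g+g')\le1.4\,(g+g').
$$

\smallskip
\textbf{Step 2.} We estimate the component orthogonal to $\Pi$. The triangles
$\{0,1,2\}$ and $\{1,2,3\}$ are distinct faces by Lemma~\ref{lem:plane}(ii), so
$y_0$ and $y_3$ lie on opposite sides of $\Pi$. Their squared distances from $\Pi$
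are $\Delta_0/(1-t^2)$ and $\Delta_3/(1-t^2)$, where
$\Delta_0=\Delta(t_{01},t_{02},t)$ and $\Delta_3=\Delta(t_{23},t_{13},t)$. We have
\begin{align*}
\Delta_3-\Delta_0={}&(u_0-u_2)\bigl(t_{01}+t_{23}-t(t_{02}+t_{13})\bigr)\\
&+(v_0-v_1)\bigl(t_{02}+t_{13}-t(t_{01}+t_{23})\bigr).
\end{align*}
The second factor in each product has absolute value at most
$0.62\cdot1.035<0.642$. By \eqref{eq:denominators} and \eqref{eq:CS},
$$
\bigl(|u_0|+|u_2|+|v_0|+|v_1|\bigr)^2
\le\Bigl(\frac{0.21+0.251}{0.4}+\frac{0.23}{0.85}\Bigr)(g+g')\le1.43\,(g+g').
$$
By \eqref{eq:Delta}, the squared length of the orthogonal component is therefore
$$
\frac{(\Delta_3-\Delta_0)^2}{(1-t^2)(\sqrt{\Delta_0}+\sqrt{\Delta_3})^2}
\le\frac{0.642^2\cdot1.43}{(1-0.31^2)\cdot25/9}\,(g+g')\le0.24\,(g+g').
$$
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $1.64\,(1+\sqrt2)/4<0.99$. Since $Y$ is a minimizer,
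Lemmas~\ref{lem:expand} and~\ref{lem:four} give
$$
0\ge2^q\bigl(E_s(Y)-E_s(X(a_s))\bigr)\ge\frac{w_1B}{100}.
$$
Hence $B=0$, and all $u_i$, $v_i$ and $r_i$ vanish. In particular,
$(y_0,y_1,y_2)$ and $(x_0,x_1,x_2)$ have the same Gram matrix, so an orthogonal map
takes the first triple to the second. Both sequences satisfy the recurrence
$y_{i+3}=\kappa(y_{i+1}+y_{i+2})-y_i$, so this map takes $Y$ to $X(a_s)$. Thus
every minimizer is congruent to $X(a_s)$, and $X(a_s)$ is itself a minimizer.
\end{proof}

\end{document}
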